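\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\acd}{\operatorname{acd}}
\newcommand{\sol}{\operatorname{sol}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

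\begin{document}

\title[A problem of Hung and Tiep]{Character degrees divisible by $p$ and a problem of Hung and Tiep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\acd_p(G)$ be the average degree of those irreducible characters of a finite group $G$ that are linear or have degree divisible by the prime $p$. We show that $G$ has fewer than $1+\log_2\acd_p(G)$ nonabelian composition factors of order divisible by $p$. This solves a problem of Hung and Tiep, with a bound of the right order of magnitude. Their stronger conjecture, that $\acd_p(G)$ bounds the number of Sylow $p$-subgroups, holds modulo the solvable radical and fails modulo the Fitting subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The It\^o--Michler theorem says that a prime $p$ divides no irreducible character degree of a finite group $G$ exactly when $G$ has a normal abelian Sylow $p$-subgroup. In \cite{ht1,ht2}, N. N. Hung and P. H. Tiep began the study of quantitative forms of this theorem. Adapting the average character degree $\acd(G)$ of \cite{ilm}, they put
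$$
\Irr_p(G)=\{\chi\in\Irr(G)\mid \chi(1)=1\text{ or $p$ divides }\chi(1)\}
$$
and
$$
\acd_p(G)=\frac{\sum_{\chi\in\Irr_p(G)}\chi(1)}{|\Irr_p(G)|}.
$$
The hypothesis of the It\^o--Michler theorem then reads $\acd_p(G)=1$. They found the sharp threshold below which $\acd_p(G)$ forces a Sylow $p$-subgroup $P$ to be normal. They also proved that $\bO^{p'}(G)$ is solvable if $\acd_p(G)<a_p$, where $a_2=5/2$, $a_3=7/3$ and $a_p=(p+1)/2$ for $p\geq5$.

These results say nothing once $\acd_p(G)$ passes the thresholds. At the end of the Introduction of \cite{ht2}, Hung and Tiep conjecture that $|G:\bN_G(P)|$ is bounded in terms of $\acd_p(G)$. They single out a weaker statement, which they write ``seems highly nontrivial to prove'': \emph{the number of nonabelian composition factors of $G$ of order divisible by $p$ is bounded in terms of $\acd_p(G)$.} Our main result proves this in a stronger form. We denote the solvable radical of $G$ by $\sol(G)$.

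\begin{thmA}
Let $G$ be a finite group and let $p$ be a prime such that $\bO^{p'}(G)$ is not solvable. Then $G$ has fewer than $1+\log_2\acd_p(G)$ nonabelian composition factors, counted with multiplicity. Moreover, $|G:\sol(G)|$ is bounded by a function of $\acd_p(G)$ that does not depend on $p$.
\end{thmA}

If some nonabelian composition factor of $G$ has order divisible by $p$, then $\bO^{p'}(G)$ is not solvable. So Theorem A settles the problem. The logarithmic growth is best possible for every $p$ (Example \ref{sharp}).

Theorem A also shows that $|G:\bN_G(P)\sol(G)|$ is bounded in terms of $\acd_p(G)$ for every finite group (Corollary \ref{syl}). Thus the conjecture of Hung and Tiep is true modulo the solvable radical. As literally stated it is false, and it remains false modulo the Fitting subgroup $\bF(G)$ (Examples \ref{affine} and \ref{semi}).

The closest earlier result is due to A. Moret\'o \cite{mor}, who proved that $|G|$ is bounded in terms of $\acd(G)$ when $\sol(G)=1$. His idea is to change a character of the socle by exchanging its principal factors with a character that extends to the automorphism group of the simple factor. This alters neither the inertia group nor the number of characters of $G$ above it, so characters of small degree can be paired with characters of large degree. That exchange is the basis of this paper too.

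Three difficulties arise in our setting. The nonabelian composition factors may lie above a large solvable normal subgroup, and there is no evident way to pass to a quotient. The exchange has to respect divisibility by $p$. Finally, the linear characters may far outnumber the other members of $\Irr_p(G)$. We deal with the first two by working over a character of a normal subgroup, which makes induction possible. As in \cite{isa}, $\Irr(G|\theta)$ is the set of irreducible characters of $G$ lying over $\theta$.

\begin{thmB}
Let $N$ be a normal subgroup of a finite group $G$, let $\theta\in\Irr(N)$, and let $e$ be a positive integer. Suppose that $G/N$ has $n$ nonabelian composition factors. If some member of $\Irr(G|\theta)$ has degree divisible by $e$, then the geometric mean of the degrees of all such members is at least $2^n\theta(1)$.
\end{thmB}

The same argument applies to the average degree $\acd_{p'}(G)$ of the irreducible characters of degree prime to $p$. Hung \cite{hun} showed that $G$ is solvable when this invariant is small. For arbitrary values we have the following.

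\begin{thmC}
Let $G$ be a finite group and let $p>3$ be a prime. Then $G$ has at most $\log_2\acd_{p'}(G)$ nonabelian composition factors, and $|G:\sol(G)|$ is bounded in terms of $\acd_{p'}(G)$.
\end{thmC}

Groups are finite from now on. Our proofs depend on the classification of finite simple groups through the extension theorems that we quote from \cite{grs,ht2,m07}.

\section{Proof of Theorem B}

To keep track of both the number and the size of the composition factors, we give them weights. For a nonabelian simple group $S$, let $d(S)$ be the least $d$ such that $S$ embeds in $\PGL_d(\mathbb{C})$, and put
$$
w(S)=\max\{2,\sqrt{d(S)}\}.
$$
Since $d(S)\geq2$, we have $w(S)\leq d(S)$. In particular, every nonprincipal irreducible character of $S$ has degree at least $w(S)$, and every proper subgroup of $S$ has index at least $w(S)$.

For an arbitrary group $G$, let $w(G)$ be the product of the weights of its nonabelian composition factors, counted with multiplicity. Thus $w(G)=1$ if $G$ is solvable, and $w(G)=w(N)w(G/N)$ if $N\trianglelefteq G$.

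\begin{lem}
\label{weight}
Let $G$ be a group.
\begin{enumerate}[\rm(i)]
\item $G$ has at most $\log_2w(G)$ nonabelian composition factors, and $|G:\sol(G)|$ is bounded in terms of $w(G)$.
\item If $K\leq G$, then $w(G)\leq|G:K|\,w(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim holds because $w(S)\geq2$ for all $S$. A nonabelian composition factor $S$ of $G$ has $d(S)\leq w(G)^2$, and $\PGL_d(\mathbb{C})$ embeds in $\GL_{d^2}(\mathbb{C})$. By Jordan's theorem, $|S|$ is bounded in terms of $w(G)$. Hence so is the order of the socle of $G/\sol(G)$. As $G/\sol(G)$ acts faithfully on its socle, the second claim follows.

(ii) Take a composition series $1=G_0<\dots<G_r=G$ and put $K_i=K\cap G_i$. Then $K_i/K_{i-1}$ embeds in $G_i/G_{i-1}$, with index $n_i$ say, and $n_1\cdots n_r=|G:K|$. We claim that
$$
w(G_i/G_{i-1})\leq n_i\,w(K_i/K_{i-1}).
$$
This is clear if $n_i=1$ or if $G_i/G_{i-1}$ is abelian. Otherwise $n_i$ is the index of a proper subgroup of a nonabelian simple group, so $n_i\geq w(G_i/G_{i-1})$. Now multiply over $i$.
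\end{proof}

Every nonabelian simple group $S$ has a nonprincipal irreducible character $\alpha$ that extends to $\Aut(S)$, by Lemma 4.2 of \cite{m07}. Any such $\alpha$ has degree at least $4$. Indeed, $S$ has no irreducible character of degree $2$. Only $\AAA_5$ and $\PSL_2(7)$ have irreducible characters of degree $3$ (see \cite{bli}), and these characters are not $\Aut(S)$-invariant. Since also $\alpha(1)\geq d(S)$, we get
\begin{equation}
\label{alpha}
\alpha(1)\geq w(S)^2.
\end{equation}

We will use a standard consequence of tensor induction (Lemma 2.3 of \cite{ht2}):
\begin{itemize}
\item[(T)] If $\varphi\in\Irr(S)$ extends to its inertia group in $\Aut(S)$, then $\varphi\times\cdots\times\varphi\in\Irr(S^k)$ extends to its inertia group in $\Aut(S^k)$.
\end{itemize}

Next we set up the exchange. Let $E=S_1\times\cdots\times S_k$ be a minimal normal subgroup of $G$, with each $S_i$ isomorphic to the nonabelian simple group $S$, and fix $\alpha$ as above. As $\alpha$ is $\Aut(S)$-invariant, it determines a character $\alpha_i\in\Irr(S_i)$ that does not depend on the chosen isomorphism. Given
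$$
\mu=\mu_1\times\cdots\times\mu_k\in\Irr(E),
$$
let $a(\mu)$ be the number of $i$ with $\mu_i=1_{S_i}$, and let $b(\mu)$ be the number of $i$ with $\mu_i=\alpha_i$. We obtain $\mu^*$ from $\mu$ by interchanging $1_{S_i}$ and $\alpha_i$ in every position and leaving the other factors alone. Then $\mu^{**}=\mu$, $a(\mu^*)=b(\mu)$ and
\begin{equation}
\label{deg}
\mu^*(1)=\alpha(1)^{a(\mu)-b(\mu)}\mu(1).
\end{equation}

The following lemma is a version of Lemma 2.4 of \cite{mor}. There the two sets in (iii) are shown to have the same size. We need a bijection that controls degrees and central characters.

\begin{lem}
\label{swap}
With this notation, the following hold.
\begin{enumerate}[\rm(i)]
\item The map $\mu\mapsto\mu^*$ commutes with the action of $G$. In particular, $I_G(\mu)=I_G(\mu^*)$.
\item We have $\mu(1)\mu^*(1)\geq w(E)^2$. If $a(\mu)\leq b(\mu)$, then $\mu(1)\geq w(E)$.
\item There is a bijection $\chi\mapsto\chi^*$ from $\Irr(G|\mu)$ to $\Irr(G|\mu^*)$ such that $\chi^*(1)/\mu^*(1)=\chi(1)/\mu(1)$, and such that $\chi$ and $\chi^*$ lie over the same character of $\bZ(G)$.
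\end{enumerate}
\end{lem}

\begin{proof}
(i) An element of $G$ that conjugates $S_i$ to $S_j$ takes $1_{S_i}$ to $1_{S_j}$ and $\alpha_i$ to $\alpha_j$.

(ii) A position with $\mu_i\in\{1_{S_i},\alpha_i\}$ contributes the factor $\alpha(1)$ to $\mu(1)\mu^*(1)$. Any other position contributes $\mu_i(1)^2$. In both cases the contribution is at least $w(S)^2$, using \eqref{alpha} in the first. If $a(\mu)\leq b(\mu)$, then $\mu(1)\geq\mu^*(1)$ by \eqref{deg}, and the second claim follows.

(iii) Write $E=A\times B\times C$. Here $A$ is the product of the $S_i$ with $\mu_i=1_{S_i}$, $B$ is the product of those with $\mu_i=\alpha_i$, and $C$ is the product of the rest. All three are normal in $T=I_G(\mu)$. Let $\alpha_A\in\Irr(A)$ and $\alpha_B\in\Irr(B)$ be the products of the relevant $\alpha_i$. For some $\gamma\in\Irr(C)$ we have
$$
\mu=1_A\times\alpha_B\times\gamma,\qquad \mu^*=\alpha_A\times1_B\times\gamma.
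$$
Put $\mu_0=1_A\times1_B\times\gamma$.

By (T), $\alpha_B$ extends to $\Aut(B)$. Composing with the conjugation map $T\to\Aut(B)$, we obtain an extension $\hat\alpha_B\in\Irr(T)$ of $\alpha_B$ whose kernel contains $A$, $C$ and $\bZ(G)$. By Gallagher's theorem (Corollary 6.17 of \cite{isa}), $\beta\mapsto\beta\hat\alpha_B$ is a bijection from $\Irr(T/B)$ to $\Irr(T|\alpha_B)$. Restricting to $E$, we see that $\beta\hat\alpha_B$ lies over $\mu$ exactly when $\beta$ lies over $\mu_0$. Also, $B$ is in the kernel of every member of $\Irr(T|\mu_0)$. So multiplication by $\hat\alpha_B$ is a bijection from $\Irr(T|\mu_0)$ to $\Irr(T|\mu)$.

In the same way we obtain $\hat\alpha_A$, and multiplication by it is a bijection from $\Irr(T|\mu_0)$ to $\Irr(T|\mu^*)$. By (i) and the Clifford correspondence (Theorem 6.11 of \cite{isa}), the rule
$$
\chi=(\beta\hat\alpha_B)^G\longmapsto\chi^*=(\beta\hat\alpha_A)^G,\qquad\beta\in\Irr(T|\mu_0),
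$$
defines a bijection from $\Irr(G|\mu)$ to $\Irr(G|\mu^*)$. Both $\chi(1)/\mu(1)$ and $\chi^*(1)/\mu^*(1)$ equal $|G:T|\beta(1)/\gamma(1)$. Both $\chi$ and $\chi^*$ lie over the character of $\bZ(G)$ that lies under $\beta$.
\end{proof}

Call a set $\cD$ of positive integers \emph{admissible} if every nonabelian simple group $S$ has a nonprincipal $\alpha\in\Irr(S)$ that extends to $\Aut(S)$ and satisfies $\alpha(1)\cD\subseteq\cD$. Any set that is closed under taking multiples is admissible. If $\cD$ is admissible and $t$ is a positive integer, then
$$
\cD_t=\{m\geq1\mid tm\in\cD\}
$$
is admissible as well.

Theorem B is the case of the next result in which $\cD$ consists of the positive integers $m$ such that $e$ divides $m\theta(1)$.

\begin{thm}
\label{rel}
Let $N\trianglelefteq G$ and $\theta\in\Irr(N)$, and let $\cD$ be admissible. Put
$$
\cX=\{\chi\in\Irr(G|\theta)\mid\chi(1)/\theta(1)\in\cD\}.
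$$
Then
$$
\prod_{\chi\in\cX}\chi(1)\geq\big(\theta(1)\,w(G/N)\big)^{|\cX|}.
$$
\end{thm}

\begin{proof}
We use induction on $|G:N|$, for all admissible sets at once. The case $G=N$ is trivial.

\smallskip
{\bf Step 1:} \emph{We may assume that $N\leq\bZ(G)$ and that $\theta$ is linear and faithful.}

Let $T=I_G(\theta)$, and suppose that $t=|G:T|>1$. Induction of characters is a bijection from the set defined by $(T,N,\theta,\cD_t)$ onto $\cX$, and it multiplies degrees by $t$. By the inductive hypothesis,
$$
\prod_{\chi\in\cX}\chi(1)\geq\big(t\,\theta(1)\,w(T/N)\big)^{|\cX|},
$$
and $t\,w(T/N)\geq w(G/N)$ by Lemma \ref{weight}(ii). So we may assume that $\theta$ is $G$-invariant.

The statement depends only on $G/N$ and on the ratios $\chi(1)/\theta(1)$. Isomorphisms of character triples preserve these (Lemma 11.24 of \cite{isa}). By Theorem 11.28 of \cite{isa}, we may therefore take $N$ to be central. Finally, we factor out the kernel of $\theta$.

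\smallskip
{\bf Step 2:} \emph{Reduction to a chief factor.}

Let $M/N$ be a chief factor of $G$, and let $\Delta$ be a set of representatives for the $G$-orbits on $\Irr(M|\theta)$. For $\varphi\in\Irr(M|\theta)$, put $\cX_\varphi=\cX\cap\Irr(G|\varphi)$ and $n_\varphi=|\cX_\varphi|$. The sets $\cX_\varphi$ with $\varphi\in\Delta$ partition $\cX$. The inductive hypothesis for $(G,M,\varphi,\cD_{\varphi(1)})$ gives
$$
\prod_{\chi\in\cX_\varphi}\chi(1)\geq\big(\varphi(1)\,w(G/M)\big)^{n_\varphi}.
$$
Since $w(G/N)=w(M/N)w(G/M)$, it is enough to prove that
\begin{equation}
\label{goal}
\prod_{\varphi\in\Delta}\left(\frac{\varphi(1)}{w(M/N)}\right)^{n_\varphi}\geq1.
\end{equation}

This is clear if $M/N$ is abelian. So let $M/N\cong S^k$, with $S$ nonabelian simple. As $N$ is central, $M$ is the central product of $N$ and quasisimple groups $L_1,\dots,L_k$. These are permuted transitively by $G$, and $\bZ(L_i)=L_i\cap N$ and $L_i/\bZ(L_i)\cong S$.

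\smallskip
{\bf Step 3:} \emph{The case where the $L_i$ are not simple.}

Each $\varphi\in\Irr(M|\theta)$ is afforded by a tensor product of irreducible representations of $L_1,\dots,L_k$. In the $i$th of these, $\bZ(L_i)>1$ acts through the faithful character $\theta$. This representation is therefore nontrivial. It embeds $S$ in a projective linear group, so its degree is at least $d(S)$. Hence
$$
\varphi(1)\geq d(S)^k\geq w(M/N)
$$
for all $\varphi$, and \eqref{goal} holds.

\smallskip
{\bf Step 4:} \emph{The case where the $L_i$ are simple.}

Now $M=N\times E$, where $E=L_1\times\cdots\times L_k$ is a minimal normal subgroup of $G$, and $w(M/N)=w(E)$. We identify $\Irr(M|\theta)$ with $\Irr(E)$ by means of $\theta\times\mu\leftrightarrow\mu$. Choose $\alpha$ with $\alpha(1)\cD\subseteq\cD$, and use it to define $\mu\mapsto\mu^*$.

If $a(\mu)=b(\mu)$, then the factor of $\mu$ in \eqref{goal} is at least $1$, by Lemma \ref{swap}(ii). By Lemma \ref{swap}(i), the other $G$-orbits fall into disjoint pairs, represented by $\mu$ and $\mu^*$ with $a(\mu)>b(\mu)$.

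Consider such a pair, and let $\chi\in\cX_\mu$. By Lemma \ref{swap}(iii), $\chi^*$ lies over $\theta$ and over $\mu^*$. By \eqref{deg},
$$
\chi^*(1)=\alpha(1)^{a(\mu)-b(\mu)}\chi(1)\in\cD.
$$
So $\chi^*\in\cX_{\mu^*}$, and we deduce that $n_\mu\leq n_{\mu^*}$. The pair contributes
$$
\left(\frac{\mu(1)\mu^*(1)}{w(E)^2}\right)^{n_\mu}
\left(\frac{\mu^*(1)}{w(E)}\right)^{n_{\mu^*}-n_\mu}
$$
to \eqref{goal}. Since $a(\mu^*)<b(\mu^*)$, both fractions are at least $1$ by Lemma \ref{swap}(ii). This proves \eqref{goal}.
\end{proof}

Taking $N=1$ and comparing the arithmetic and geometric means, we obtain the form that will be used below.

\begin{cor}
\label{mean}
Let $\cD$ be admissible and let $\cX=\{\chi\in\Irr(G)\mid\chi(1)\in\cD\}$. Then $\sum_{\chi\in\cX}\chi(1)\geq w(G)\,|\cX|$.
\end{cor}

\section{Proofs of Theorems A and C}

Corollary \ref{mean} takes care of the characters of degree divisible by $p$. It remains to show that they outweigh the linear characters. We need the following results of Hung and Tiep, which are Theorem 3.1, Theorem 3.2 and Proposition 2.4 of \cite{ht2}. In them, $S$ is a nonabelian simple group.
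\begin{enumerate}[\rm(a)]
\item If $p$ divides $|S|$, then some $\varphi\in\Irr(S)$ of degree divisible by $p$ extends to $I_{\Aut(S)}(\varphi)$.
\item If $p$ does not divide $|S|$, then there is $\varphi\in\Irr(S)$ such that $I_{\Aut(S)}(\varphi)$ is a $p'$-group and $\varphi$ extends to it.
\item Let $E\cong S^k$ be a minimal normal subgroup of $G$. If $p$ divides the order of the permutation group that $G$ induces on the simple factors of $E$, then some $\mu\in\Irr(E)$ extends to $I_G(\mu)$ and has $|G:I_G(\mu)|$ divisible by $p$.
\end{enumerate}

Apart from the lower bound on the degree, the next lemma is implicit in Section 3 of \cite{ht2}.

\begin{lem}
\label{large}
Let $E\leq\bO^{p'}(G)$ be a nonabelian minimal normal subgroup of $G$. Then there is $\mu\in\Irr(E)$ such that $\mu$ extends to $T=I_G(\mu)$, $p$ divides $|G:T|\mu(1)$, and $\mu(1)\geq w(E)$.
\end{lem}

\begin{proof}
Write $E\cong S^k$. We first find $\mu$ with the first two properties. If $p$ divides $|S|$, take $\mu=\varphi\times\cdots\times\varphi$ with $\varphi$ as in (a), and use (T). So assume that $S$ is a $p'$-group. Let $K$ be the kernel of the action of $G$ on the simple factors of $E$. By (c), we may assume that $G/K$ is a $p'$-group.

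Since $\bO^{p'}(G)$ contains $E$, it does not centralize $E$. Hence $p$ divides $|G:\bC_G(E)|$, and so it divides $|K:\bC_G(E)|$. Take $\mu=\varphi\times\cdots\times\varphi$ with $\varphi$ as in (b). Then $\mu$ extends to $T$ by (T). The group $I_K(\mu)/\bC_G(E)$ embeds in $I_{\Aut(S)}(\varphi)^k$, which is a $p'$-group. So $p$ divides $|K:I_K(\mu)|$, and this index divides $|G:T|$ because $K\trianglelefteq G$.

If $a(\mu)\leq b(\mu)$, we are done by Lemma \ref{swap}(ii). Otherwise we replace $\mu$ by $\mu^*$. This character has the same inertia group, its degree is a multiple of $\mu(1)$, and $\mu^*(1)\geq w(E)$. Now $\mu$ extends to $T$ if and only if some $\chi\in\Irr(G|\mu)$ has $\chi(1)/\mu(1)=|G:T|$. So $\mu^*$ extends to $T$ by Lemma \ref{swap}(iii).
\end{proof}

Let $\Sigma(G)$ be the sum of the degrees of all the irreducible characters of $G$. Let $\Sigma_p(G)$ be the same sum taken over the characters of degree divisible by $p$. The use of an extendible character in the next proof follows Lemma 2.1 of \cite{ht2}.

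\begin{lem}
\label{linear}
If $\bO^{p'}(G)$ is not solvable, then $\Sigma_p(G)\geq w(G)\,|G:G'|$.
\end{lem}

\begin{proof}
Put $L=\bO^{p'}(G)\cap G'$, which is not solvable. Passing to $G/\sol(L)$ preserves the hypothesis and the right-hand side, and it does not increase the left-hand side. So we may assume that $\sol(L)=1$. Then $L$ contains a nonabelian minimal normal subgroup $E$ of $G$. Choose $\mu$ and $T$ as in Lemma \ref{large}.

By Gallagher's theorem and the Clifford correspondence, the members of $\Irr(G|\mu)$ have degrees $|G:T|\mu(1)\beta(1)$, one for each $\beta\in\Irr(T/E)$. All of these are divisible by $p$. Thus
$$
\Sigma_p(G)\geq w(E)\,|G:T|\,\Sigma(T/E).
$$
If we induce the sum of the irreducible characters of $T/E$ to $G/E$, every irreducible character of $G/E$ appears as a constituent. Therefore $|G:T|\,\Sigma(T/E)\geq\Sigma(G/E)$. Finally, Corollary \ref{mean} and the inclusion $E\leq G'$ give
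$$
\Sigma(G/E)\geq w(G/E)\,|\Irr(G/E)|\geq w(G/E)\,|G:G'|.
$$
The result follows, since $w(E)w(G/E)=w(G)$.
\end{proof}

By Lemma \ref{weight}(i), the following result implies Theorem A.

\begin{thm}
\label{main}
If $\bO^{p'}(G)$ is not solvable, then $w(G)<2\acd_p(G)$.
\end{thm}

\begin{proof}
Let $\ell=|G:G'|$, and let $m$ be the number of irreducible characters of $G$ of degree divisible by $p$. Lemma \ref{linear} gives $\ell\leq\Sigma_p(G)/w(G)$. Corollary \ref{mean}, applied to the set of multiples of $p$, gives $m\leq\Sigma_p(G)/w(G)$. Hence
$$
\acd_p(G)=\frac{\ell+\Sigma_p(G)}{\ell+m}>\frac{\Sigma_p(G)}{2\Sigma_p(G)/w(G)}=\frac{w(G)}{2}.\qedhere
$$
\end{proof}

\begin{cor}
\label{syl}
Let $G$ be any finite group and let $P$ be a Sylow $p$-subgroup of $G$.
\begin{enumerate}[\rm(i)]
\item $G$ has fewer than $1+\log_2\acd_p(G)$ nonabelian composition factors of order divisible by $p$.
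\item $|G:\bN_G(P)\sol(G)|$ is bounded in terms of $\acd_p(G)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\bO^{p'}(G)$ is not solvable, both parts follow from Theorem A. If it is solvable, then $G$ has no composition factors as in (i), and $G=\bN_G(P)\sol(G)$ by the Frattini argument.
\end{proof}

Theorem C follows from Lemma \ref{weight}(i) and our last result.

\begin{thm}
If $p>3$, then $w(G)\leq\acd_{p'}(G)$ for every finite group $G$.
\end{thm}

\begin{proof}
Let $S$ be a nonabelian simple group. If $p$ divides $|S|$, then Theorem B of \cite{grs} provides a nonprincipal irreducible character of $S$ of $p'$-degree that extends to $\Aut(S)$. If $p$ does not divide $|S|$, then the character given by Lemma 4.2 of \cite{m07} has $p'$-degree. So the set of positive integers prime to $p$ is admissible, and Corollary \ref{mean} applies.
\end{proof}

\section{Examples}

We begin with the size of the bound in Theorem A.

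\begin{exa}
\label{sharp}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $b$ be its largest irreducible character degree. The group $S^n$ has $n$ composition factors of order divisible by $p$, and $\acd_p(S^n)\leq b^n$. So for each prime $p$ the logarithmic bound is optimal up to a constant factor.

Now let $S=\AAA_5$ and $p\leq5$. The irreducible character degrees of $S^n$ add up to $16^n$, and at least $5^{n-1}$ of the irreducible characters have degree divisible by $p$. Thus $\acd_p(S^n)\leq5\,(16/5)^n$. Hence the base $2$ of the logarithm cannot be replaced by any number larger than $16/5$.
\end{exa}

In Theorem A it is not enough to assume that $p$ divides some character degree. The linear characters can dominate the average.

\begin{exa}
Let $S$ be a nonabelian simple $p'$-group and let $G=S^n\times Q$, where $Q$ is extraspecial of order $p^{2r+1}$. Then $G$ has $p^{2r}$ linear characters, while $\Sigma_p(G)=(p-1)p^r\Sigma(S)^n$. For any fixed $n$, it follows that $\acd_p(G)\to1$ as $r\to\infty$.
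\end{exa}

The next groups appear in \cite{ht2} for a different purpose. They show that $\sol(G)$ cannot be omitted from Corollary \ref{syl}(ii).

\begin{exa}
\label{affine}
Let $q\equiv1\pmod p$ be a prime power and let $G=\FF_q\rtimes\FF_q^\times$. There are $q-1$ linear characters and one irreducible character of degree $q-1$. So $\acd_p(G)=2(q-1)/q<2$. However, $G$ has $q$ Sylow $p$-subgroups.
\end{exa}

Nor can $\sol(G)$ be replaced by the Fitting subgroup.

\begin{exa}
\label{semi}
Let $r$ be a power of $p$ and let $q=r^p$. Let $\Gamma$ be the Galois group of $\FF_q$ over $\FF_r$, which has order $p$. Put $H=\FF_q^\times\rtimes\Gamma$ and $G=\FF_q\rtimes H$, so that $\bF(G)=\FF_q$.

The irreducible characters of $H$ have degree $1$ or $p$. The group $H$ is transitive on the nonprincipal irreducible characters of $\bF(G)$, with stabilizers of order $p$. So the other irreducible characters of $G$ have degree $q-1$, which is prime to $p$. It follows that $\acd_p(G)<p$. On the other hand, $\bN_H(\Gamma)=\FF_r^\times\times\Gamma$, so
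$$
|G:\bN_G(P)\bF(G)|=\frac{q-1}{r-1}.
$$
For fixed $p$, this tends to infinity with $r$.
\end{exa}

\section{Concluding remarks and questions}

If we take $\cD$ to be the set of all positive integers, Corollary \ref{mean} says that $w(G)\leq\acd(G)$. So $|G:\sol(G)|$ is bounded in terms of $\acd(G)$ for every finite group, and the hypothesis $\sol(G)=1$ of \cite{mor} is not needed. This special case does not yield Theorem A, because $\acd_p(G)$ ignores all the nonlinear characters of $p'$-degree.

We have not determined how much of the solvable radical is needed in Corollary \ref{syl}(ii). In Examples \ref{affine} and \ref{semi} we have $G=\bN_G(P)\bF_2(G)$, where $\bF_2(G)/\bF(G)$ is the Fitting subgroup of $G/\bF(G)$.

\begin{que}
Is $|G:\bN_G(P)\bF_2(G)|$ bounded in terms of $\acd_p(G)$?
\end{que}

Our bound for the number of composition factors has the right order. Our bound for their orders comes from Jordan's theorem and is probably far from the truth.

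\begin{que}
Is there a constant $c$ such that $|G:\sol(G)|\leq\acd_p(G)^c$ whenever $\bO^{p'}(G)$ is not solvable?
\end{que}

Finally, the restriction on $p$ in Theorem C is used only to show that the integers prime to $p$ form an admissible set. This fails for $p=3$, because of the groups $\PSL_2(3^f)$. We do not know whether the conclusion fails too.

\begin{que}
Does Theorem C hold for $p=2$ and for $p=3$?
\end{que}

\end{document}
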